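\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\def\dfn#1{{\em #1}}

\title{Alternating Links and the Bennequin Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every Legendrian representative of an alternating link bounds a convex checkerboard surface, and we show that curves on this surface must cross the dividing set more often than they cross the twisted bands, counted homologically. For special alternating links this measures the failure of the Bennequin bound and gives a lower bound for the braid index that uses no link polynomial. We deduce the Murasugi--Przytycki conjecture on the braid index for three classes of special alternating diagrams: the arborescent ones, those in which no Seifert circle meets two lone crossings, and those of nearly maximal index. The same argument gives a proof, free of quantum invariants, of Tait's conjecture that reduced alternating diagrams minimize the crossing number.
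\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Bennequin \cite{Be} proved that a transverse link $T$ in the standard contact $S^3$ with Seifert surface $\Sigma$ satisfies
\[
sl(T)\leq -\chi(\Sigma).
\]
The case of equality is now understood for link types. Etnyre and Van Horn-Morris \cite{EV} treated fibered links, in any tight contact manifold, by studying dividing curves on a page. Iida and Suzuki \cite{IS} have shown that in $S^3$ the bound is attained exactly by the strongly quasi-positive link types. For the remaining links one wants to know by how much the bound fails, and why. This question is open even for alternating links, where it amounts to computing the braid index.

In this paper we give a geometric reason for the failure in the alternating case. We then use it to compute the maximal self-linking number and the braid index for several classes of special alternating links, and to bound the crossing number of all alternating links.

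\subsection{Convex checkerboard surfaces}
Throughout, $D$ is a connected, reduced, alternating diagram of an oriented link $L,$ with $c\geq 2$ crossings and writhe $w.$ One of its two checkerboard surfaces is a union of disks in the projection sphere and $c$ bands, each with a right-handed half twist. We call this surface $S.$ It need not be orientable. It retracts onto a plane graph $G$ with one vertex for each disk and one edge for each band. Since $D$ is reduced, $G$ has no loops and no bridges. A class $z\in H_1(S)=H_1(G)$ has a coefficient $z_e$ on each edge $e,$ and we set $\|z\|=\sum_e |z_e|.$

\begin{thm}\label{main}
Every Legendrian representative $\mathcal{L}$ of $L$ bounds a convex copy of $S$ whose dividing set $\Gamma$ consists of $w+c-tb(\mathcal{L})$ arcs and cuts $S$ into disks. Every simple closed curve $\gamma\subset S$ that meets $\Gamma,$ and does so transversely, satisfies
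\[
|\gamma\cap\Gamma|\geq \|[\gamma]\|+2.
\]
\end{thm}

Testing a dividing set against curves on the surface goes back to Kanda \cite{Ka}, who used it to show that the Bennequin inequality can be far from sharp. The difficulty in general is that the curves meeting $\Gamma$ only a few times may be arbitrarily complicated knots. Our main observation is that every curve on $S$ is obtained from its own mirror image by right-handed full twists. This bounds its Ozsv\'ath--Szab\'o invariant $\tau$ in terms of its homology class alone.

\subsection{Self-linking numbers and the braid index}
Let $s$ be the number of Seifert circles of $D.$ The Seifert graph has a vertex for each circle and an edge for each crossing, and it is bipartite. A crossing is \dfn{lone} if no other crossing joins the same two circles. Call a set of edges of a bipartite graph \dfn{independent} if it contains fewer than half of the edges of every cycle, and let $\ind(D)$ be the largest size of an independent set in the Seifert graph. Murasugi and Przytycki \cite{MP} showed that the braid index satisfies $b(L)\leq s-\ind(D),$ and they conjectured that
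\[
b(L)=s-\ind(D)
\]
for every alternating diagram. (We compare their definition of the index with ours in Section~\ref{sec:prelim}.)

The conjecture is known for two-bridge links and fibered alternating links \cite{Mu91}, for diagrams without lone crossings \cite{DHL}, for alternating Montesinos links and some related families \cite{DEHL, MP}, and for knots of small genus or crossing number \cite{St}. These results rest on the Morton--Franks--Williams inequality or its cabled form, and that inequality is not sharp for all alternating links \cite{MP}.

The diagram $D$ is \dfn{special} if Seifert's algorithm produces a checkerboard surface. Its crossings then all have the same sign. If they are positive, the Bennequin bound is sharp. If they are negative, then $S$ is the Seifert surface and $G$ is the Seifert graph. We write $\overline{sl}(L)$ for the maximal self-linking number.

\begin{thm}\label{braid}
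Suppose that $D$ is special and that one of the following holds:
\begin{enumerate}
\item the Seifert graph is series-parallel, that is, $D$ is an arborescent diagram;
\item no Seifert circle meets two lone crossings;
\item $\ind(D)\geq \frac s2-2.$
\end{enumerate}
Then $b(L)=s-\ind(D).$ If moreover $D$ is negative, then
\[
\overline{sl}(L)=-\chi(S)-2\bigl(c-\ind(D)\bigr).
\]
\end{thm}

Cases (1) and (2) have a common generalization, Theorem~\ref{substitute}. They come from the following bound, which holds for every special alternating link. Here $\supp z$ is the set of edges $e$ with $z_e\neq 0.$

\begin{thm}\label{bound}
Suppose that $D$ is special and negative. Let $W$ be a subspace of $H_1(G;\Q)$ and $K$ a set of edges of $G.$ Assume that each edge of $K$ lies in the support of some element of $W,$ and that $K$ contains at most half of $\supp z$ for every $z\in W.$ Then
\[
b(L)\ \geq\ \tfrac12\bigl(\chi(S)-\overline{sl}(L)\bigr)\ \geq\ |K|+1-\codim W.
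\]
\end{thm}

These results fall short of the full Murasugi--Przytycki conjecture, which we do not prove even for special diagrams. Remark~\ref{stop} shows where our argument stops.

\subsection{The crossing number}
Theorem~\ref{main} also has the following two consequences for arbitrary alternating links. Let $q$ be the number of regions of $D$ that are not disks of $S.$

\begin{cor}\label{tait}
Every Legendrian representative $\mathcal L$ of $L$ has $tb(\mathcal L)\leq w-q,$ and every diagram of $L$ has at least $c$ crossings.
\end{cor}

Both statements are known, and only the proof is new. The first is due to Ng \cite{Ng}, who used Khovanov homology. The second is Tait's conjecture, proved with the Jones polynomial in \cite{Kau, Mu87, Th}. Menasco and Thistlethwaite \cite{MT} asked for geometric proofs of such results, and Greene \cite{Gr} showed without polynomials that all reduced \emph{alternating} diagrams of a link have the same number of crossings. We know of no earlier proof of minimality among all diagrams that avoids quantum invariants. Ours does use Heegaard Floer homology, through $\tau.$

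%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and conventions}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We assume the basic theory of convex surfaces, as found in \cite{Gi, Ho}. For a Legendrian curve $\gamma$ on a surface $\Sigma,$ we write $tw(\gamma,\Sigma)$ for the twisting of the contact planes relative to $\Sigma.$ It is a half-integer when $\gamma$ is one-sided. The invariants $tb,$ $rot$ and $sl$ of a link are those of the whole oriented link.

The invariant $\tau$ is additive under connected sum and does not depend on the orientation of the knot \cite{OS}. We need two more facts about it.

\begin{thm}[Ozsv\'ath and Szab\'o 2003, \cite{OS}]\label{adjunction}
Let $X$ be a connected sum of copies of $\overline{\mathbb{CP}}{}^2$ with an open ball removed. If a knot $k\subset\partial X$ bounds a smooth disk in $X$ whose homology class has coordinates $a_i$ in the standard basis, then $2\tau(k)\leq \sum_i (a_i^2-|a_i|).$
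\end{thm}

\begin{thm}[Plamenevskaya 2004, \cite{Pl}]\label{taubound}
A Legendrian knot $k$ in the standard contact $S^3$ satisfies $tb(k)+|rot(k)|\leq 2\tau(k)-1.$
\end{thm}

We call a possibly non-orientable surface \dfn{convex} if it is transverse to a contact vector field that is defined up to sign. Its dividing set $\Gamma$ is the set where this field lies in the contact planes. A simple closed curve $\gamma$ transverse to $\Gamma$ is \dfn{non-isolating} if every component of the complement of $\Gamma\cup\gamma$ has part of its boundary on $\Gamma.$ This is automatic if $\gamma$ meets $\Gamma.$

\begin{lem}\label{convex}
Let $\Sigma\subset S^3$ be a compact connected surface with non-empty Legendrian boundary, and suppose each boundary component has negative twisting. Then $\Sigma$ is isotopic rel boundary to a convex surface whose dividing set has $-tw(\partial\Sigma,\Sigma)$ arcs, and possibly some closed curves. After a further isotopy of the surface, any given non-isolating curve $\gamma$ becomes Legendrian with $tw(\gamma,\Sigma)=-\frac12|\gamma\cap\Gamma|.$
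\end{lem}

\begin{proof}
For orientable $\Sigma$ this is in \cite[Section 3]{Ho}. It is also shown there that a boundary collar in standard ruled form may be kept fixed, and that a transverse contact vector field given on this collar extends over the convex surface.

Suppose that $\Sigma$ is not orientable. Choose a simple closed curve $a$ in its interior with orientable complement, and make $a$ Legendrian with twisting $-k/2<0.$ A neighborhood of $a$ is modeled on a neighborhood of the $t$-axis in
\[
\bigl(\R^2\times[0,1]/\!\sim,\ \ker(\cos(\pi kt)\,dx-\sin(\pi kt)\,dy)\bigr),
\]
where $(x,y,1)\sim((-1)^kx,(-1)^ky,0).$ The strip $\{y=0\}$ has the same twisting as $\Sigma,$ so we may isotope $\Sigma$ to agree with it near $a.$ Removing $\{|x|<\delta\}$ from $\Sigma$ leaves an orientable surface with Legendrian boundary, whose new boundary has a standard collar. Make this surface convex for a vector field equal to $\pm\partial_y$ on that collar. Then $\Sigma$ is convex, and the arcs are counted along $\partial\Sigma$ as usual.

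For the last claim, pass to the orientation double cover $\widetilde\Sigma$ with its invariant neighborhood $\widetilde\Sigma\times\R.$ The deck transformation reverses the $\R$ factor and exchanges the positive and negative regions of $\widetilde\Sigma.$ The proof of the Legendrian realization principle builds the desired foliation one region at a time. We carry it out on the positive regions and copy the result to the negative ones by the deck transformation. The isotopy that realizes this foliation comes from Moser's method applied to invariant forms, so it is equivariant and descends to $\Sigma.$
\end{proof}

We turn to graphs. Cycles and paths are always simple, and two parallel edges form a cycle. A set $J$ of edges defines a \dfn{weighting} $u_J,$ equal to $-1$ on $J$ and $+1$ on the other edges. The weight of a subgraph is the sum of the weights of its edges. In a bipartite graph, $J$ is independent exactly when every cycle has weight at least $2.$

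Murasugi and Przytycki define their index by collapsing stars. A \dfn{reduction} of a bipartite graph chooses a vertex that meets a lone edge and collapses all the edges at this vertex to a point. The result is again bipartite.

\begin{thm}[Murasugi and Przytycki 1993, \cite{MP}]\label{upper}
If the Seifert graph of $D$ admits $k$ successive reductions, then $b(L)\leq s-k.$
\end{thm}

The largest such $k$ equals $\ind(D),$ by a theorem of Traczyk; see \cite{MP, St}. We include a proof of the direction we need, which gives $b(L)\leq s-\ind(D).$

\begin{lem}\label{reduce}
A bipartite graph with an independent set $J$ admits $|J|$ successive reductions.
\end{lem}

\begin{proof}
Assume $J\neq\emptyset$ and use the weighting $u_J.$ Among the paths of least weight let $P$ be a longest one, and let $a$ be its last vertex. Every final segment of $P$ has weight at most $0,$ so the last edge $e$ lies in $J,$ and is therefore lone. No other edge at $a$ lies in $J.$ Such an edge would either extend $P$ to a path of smaller weight or close up a final segment to a cycle of negative weight.

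By induction it suffices to show that $J\setminus\{e\}$ is independent after the reduction at $a.$ A new cycle comes from a path $Q$ that avoids $a$ and joins two different neighbors of $a.$ Adding two edges at $a$ turns $Q$ into a cycle $C.$ So $Q$ has weight at least $2,$ unless $Q$ has weight $0,$ $C$ has weight $2$ and $e\notin C.$ Suppose this happens.

If $P$ meets $C$ in a vertex other than $a,$ then some final segment of $P$ meets $C$ exactly in its two ends. It splits $C$ into two arcs, each of weight at least $2,$ which is absurd. Otherwise let $a'$ be the second vertex of $Q.$ The two arcs of $C$ from $a$ to $a'$ have weights $0$ and $2$ in some order. Appending the arc of weight $0$ to $P$ contradicts the choice of $P.$
\end{proof}

Finally we will use the Lucchesi--Younger theorem in its planar dual form.

\begin{thm}[Lucchesi and Younger 1978, \cite{LY}]\label{ly}
In a planar directed graph, the least number of edges meeting all directed cycles equals the greatest number of edge-disjoint directed cycles.
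\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curves on a checkerboard surface}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This section proves Theorem~\ref{main}. The key step is the following estimate, which holds however knotted the curve is.

\begin{lem}\label{twist}
Suppose that $S$ has been isotoped so that a simple closed curve $\gamma\subset S$ is Legendrian. Then
\[
tw(\gamma,S)\leq -\tfrac12\|[\gamma]\|-1.
\]
\end{lem}

\begin{proof}
Let $z=[\gamma].$ We first compute with $S$ in its original position and with $\gamma$ crossing each band in parallel arcs. Reflection in the projection sphere takes $(S,\gamma)$ to a pair $(S^*,\gamma^*).$ It fixes the disks of $S$ pointwise and replaces each right-handed band by a left-handed one. Hence we recover $(S,\gamma)$ from $(S^*,\gamma^*)$ by putting one right-handed full twist in every band. Equivalently, we perform $(-1)$-surgery on an unlink with one small component around each band.

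Let $f$ be the framing that $S$ induces on $\gamma,$ measured from the Seifert framing. Then $S^*$ induces the framing $-f$ on $\gamma^*,$ and the twist in the band $e$ raises it by $z_e^2.$ Therefore
\begin{equation}\label{framing}
f=\tfrac12\sum_e z_e^2.
\end{equation}

The trace of the surgery is $(S^3\times[0,1])\,\#\,c\,\overline{\mathbb{CP}}{}^2.$ It contains the annulus $\gamma^*\times[0,1],$ which runs from $\gamma^*$ to $\gamma$ and has homology coordinates $\pm z_e.$ Remove a neighborhood of a spanning arc of this annulus. What remains is a disk as in Theorem~\ref{adjunction}, bounded by the connected sum of $\gamma$ with the reversed mirror image of $\gamma^*.$ The mirror image of $\gamma^*$ is $\gamma,$ so
\begin{equation}\label{tau}
4\tau(\gamma)\leq \sum_e z_e^2-\|z\|.
\end{equation}
Theorem~\ref{taubound}, together with \eqref{framing} and \eqref{tau}, now gives
\[
tw(\gamma,S)=tb(\gamma)-f\leq 2\tau(\gamma)-1-f\leq -\tfrac12\|z\|-1. \qedhere
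\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Isotope $S$ so that $\partial S=\mathcal L.$ By Lemma~\ref{twist} each component of $\mathcal L$ has negative twisting, so we may make $S$ convex by Lemma~\ref{convex}.

The proof of \eqref{framing} applies equally to the total framing of the oriented link $\partial S.$ The two sides of a right-handed band are parallel at a positive crossing and antiparallel at a negative one. So the coefficients of $[\partial S]$ are $\pm2$ at positive crossings and $0$ at negative ones, and the framing is twice the number of positive crossings, which is $w+c.$ Thus $\Gamma$ has $w+c-tb(\mathcal L)$ arcs.

Cut $S$ along $\Gamma$ and let $R$ be one of the pieces. Every boundary circle of $R$ contains part of $\Gamma.$ If $R$ is not a disk, it contains a non-isolating closed curve. Indeed we may take a boundary-parallel curve if $\partial R$ is disconnected, and a non-separating curve otherwise. This curve can be made Legendrian with twisting $0,$ contradicting Lemma~\ref{twist}. So all the pieces are disks. It follows that $\Gamma$ has no closed component, since the adjacent disks would form a closed surface.

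Finally, a curve $\gamma$ as in the statement is non-isolating, so it can be made Legendrian with twisting $-\frac12|\gamma\cap\Gamma|.$ Lemma~\ref{twist} gives the inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting dividing arcs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we turn Theorem~\ref{main} into a count of arcs and prove Corollary~\ref{tait}. We have no control over how $\Gamma$ lies relative to the bands, so we compare the two by linear algebra. The next lemma is a linear version of counting edges by an ear decomposition; compare Frank \cite{Fr}.

Let $\A$ be a finite family of linear forms on a vector space, with repetitions allowed. Write $|z|_\A$ for the number of members of $\A$ that do not vanish at $z.$ Call $z\neq0$ \dfn{$\A$-minimal} if the members that vanish at $z$ have common kernel $\Q z.$ For example, if $\A$ consists of the edge coefficients on the first homology of a graph, then the minimal vectors are the non-zero multiples of cycles.

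\begin{lem}\label{ear}
Let $\A$ and $\B$ be finite families of non-zero linear forms on a rational vector space $W\neq0,$ and suppose the members of $\A$ have common kernel $0.$ Let $k\geq1,$ and suppose that $|z|_\A\geq|z|_\B+k$ for every $\A$-minimal $z.$ Then
\[
|\A|\geq|\B|+\dim W-1+k.
\]
Moreover, $|z|_\A\geq|z|_\B+k$ for every non-zero $z\in W.$
\end{lem}

\begin{proof}
We use induction on $\dim W,$ the case of dimension one being the hypothesis. Sort the forms by their kernels. Minimal vectors exist, so $|z|_\A>|z|_\B$ for some $z.$ Hence some hyperplane $W'$ is the kernel of more members of $\A$ than of $\B.$ Discard these members and restrict the others to $W',$ where they remain non-zero. Since $W'$ is the kernel of a member of $\A,$ a minimal vector for the restricted family is $\A$-minimal. So the hypothesis holds on $W'.$ We have lowered the dimension by one and $|\A|-|\B|$ by at least one, which proves the first claim.

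For the second, let $W_z$ be the common kernel of the members of $\A$ that vanish at $z.$ Exactly $|z|_\A$ members of $\A,$ and at least $|z|_\B$ members of $\B,$ are non-zero on $W_z.$ As before the hypothesis passes to $W_z,$ and we apply the first claim there.
\end{proof}

From now on let $r$ be the rank of $H_1(G),$ and let $\E$ be the family of the $c$ forms $z\mapsto z_e$ on $H_1(G;\Q).$ They are non-zero because $G$ has no bridges. Given $\Gamma$ as in Theorem~\ref{main}, let $H\subset S$ be the dual graph, with a vertex in each complementary disk and an edge across each arc. Then $S$ retracts onto $H,$ so $H_1(H)=H_1(G).$ Theorem~\ref{main} shows that
\begin{equation}\label{cycle}
\text{a cycle of $H$ in the class $z$ has at least $|z|_\E+2$ edges.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{tait}]
Let $\A$ consist of the non-zero edge coefficients of $H.$ By \eqref{cycle} we may apply Lemma~\ref{ear} with $\B=\E$ and $k=2.$ This gives
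\[
w+c-tb(\mathcal L)\geq|\A|\geq c+r+1.
\]
The plane graph $G$ has $r+1=q$ faces, so $tb(\mathcal L)\leq w-q.$

The mirror image $L^*$ has a diagram of writhe $-w$ in which the two checkerboard surfaces exchange roles. Since $D$ has $c+2$ regions, the maximal Thurston--Bennequin invariants satisfy
\[
\overline{tb}(L)+\overline{tb}(L^*)\leq (w-q)+(-w-(c+2-q))=-(c+2).
\]
A grid diagram of $L$ of size $\alpha$ gives Legendrian representatives of $L$ and $L^*$ whose Thurston--Bennequin invariants add up to $-\alpha$ \cite{Ma}. The link $L$ is non-split \cite{Me}, and by a theorem of Bae and Park \cite{BP} a non-split link with crossing number $c'$ has a grid diagram of size at most $c'+2.$ Hence $c'\geq c.$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds on the self-linking number}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Here we prove Theorem~\ref{bound} and case (3) of Theorem~\ref{braid}. For the rest of the paper $D$ is special. Taking the mirror image changes neither the braid index nor the Seifert graph, so we assume that $D$ is negative. Then $\chi(S)=s-c=1-r.$ Set
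\[
v=\tfrac12\bigl(\chi(S)-\overline{sl}(L)\bigr).
\]

Suppose $L$ is the closure of a braid with $b=b(L)$ strands and exponent sum $a.$ This closure is a transverse link with $sl=a-b.$ The Bennequin inequality for the mirror braid reads $-a-b\leq-\chi(S),$ so $a-b\geq\chi(S)-2b.$ Together with Theorem~\ref{upper} and Lemma~\ref{reduce} this gives
\begin{equation}\label{chain}
v\leq b(L)\leq s-\ind(D).
\end{equation}
Both conclusions of Theorem~\ref{braid} will therefore follow once we show that $v\geq s-\ind(D).$

\begin{lem}\label{forms}
There is a family $\HH$ of at most $v+r-1$ non-zero linear forms on $H_1(G;\Q)$ such that
\[
2|z|_\HH\geq|z|_\E+2\qquad\text{for all } z\neq0.
\]
\end{lem}

\begin{proof}
Choose a Legendrian $\mathcal L$ whose transverse push-off realizes $\overline{sl}(L),$ and apply Theorem~\ref{main}. Suppose that $\Gamma$ has $n$ arcs and cuts the oriented surface $S$ into $v_+$ positive and $v_-$ negative disks. Then $tb(\mathcal L)=-n,$ $rot(\mathcal L)=v_+-v_-$ and $\chi(S)=v_++v_--n.$ Hence
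\[
\overline{sl}(L)=tb(\mathcal L)-rot(\mathcal L)=\chi(S)-2v_+,
\]
so that $v_+=v.$

Every edge of $H$ joins a positive vertex to a negative one. Choose one edge at each negative vertex. The chosen edges form a forest $F,$ and the graph $H/F$ has $n-v_-=v+r-1$ edges. Let $\HH$ consist of its non-zero edge coefficients.

An $\HH$-minimal vector $z$ is a multiple of a cycle of $H/F,$ and so of a cycle of $H.$ Say the latter has $2j$ edges. It passes through $j$ negative vertices, and at each of them it uses an edge outside $F.$ So $2|z|_\HH\geq 2j\geq|z|_\E+2$ by \eqref{cycle}. The last claim of Lemma~\ref{ear}, applied with $\A$ equal to two copies of $\HH,$ extends this to all $z\neq0.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
The first inequality is in \eqref{chain}. For the second we may assume $W\neq0.$ Regard $K$ as a family of non-zero forms on $W.$ For every non-zero $z\in W,$ Lemma~\ref{forms} gives
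\[
|z|_\HH\geq\tfrac12|z|_\E+1\geq|z|_K+1.
\]
Apply Lemma~\ref{ear} on $W$ with $\B=K$ and $k=1,$ taking for $\A$ the members of $\HH$ that are non-zero on $W.$ We obtain $v+r-1\geq|\HH|\geq|K|+\dim W.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{braid} in case (3)]
Suppose that $v<s-\ind(D).$ Then $v\leq \frac s2+1,$ so
\[
2|\HH|\leq 2(v+r-1)\leq s+2r=c+r+1.
\]
Let $W'$ be the kernel of some member of $\HH.$ Say it is the kernel of exactly $\mu\geq1$ members of $\HH$ and $\kappa$ members of $\E.$ We claim that $\kappa\geq\mu.$ If $r=1,$ this holds because $\kappa=c\geq2$ and $2\mu\leq c+2.$ If $r\geq2,$ then Lemma~\ref{ear} on $W'$ gives
\[
2(|\HH|-\mu)\geq(c-\kappa)+r,
\]
and so $\kappa\geq2\mu-1\geq\mu.$

By the claim we can assign to the members of $\HH$ distinct edges of $G$ with the same kernels. By Lemma~\ref{forms} these edges make up more than half of every cycle of $G.$ The remaining edges are therefore independent, and
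\[
\ind(D)\geq c-|\HH|\geq c-(v+r-1)=s-v.
\]
This contradicts our supposition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
It remains to prove cases (1) and (2) of Theorem~\ref{braid}. We do this by constructing an independent set together with a pair $(W,K)$ that matches it.

Define the \dfn{value} of a pair $(W,K)$ as in Theorem~\ref{bound} to be $2\dim W-u_K(G).$ Say that $G$ is \dfn{exact} if it has such a pair whose value is at least $u_J(G)$ for some independent set $J.$ This inequality says that $|K|+\dim W\geq c-|J|.$ So for exact $G,$ Theorem~\ref{bound} gives $v\geq s-|J|\geq s-\ind(D),$ as requ. Taking direct sums shows that a graph is exact if all its blocks are.

A \dfn{network} is a bipartite graph with two terminals, built from single edges by series and parallel composition. Its \dfn{parity} $\epsilon\in\{0,1\}$ is that of the length of any path between the terminals. We attach to each network an integer $x\equiv\epsilon \pmod 2.$ A single edge has $x=-1,$ and a series composition has $x=x_1+x_2.$ For the parallel composition of two networks with $x_1\leq x_2$ we set
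\[
x=\begin{cases}
x_1 & \text{if } x_1+x_2\geq2 \quad\text{(type A)},\\
2-x_2 & \text{if } x_1+x_2\leq0 \text{ and } x_2\geq2 \quad\text{(type B)},\\
\epsilon & \text{if } x_1+x_2\leq0 \text{ and } x_2\leq1 \quad\text{(type C)}.
\end{cases}
\]
For instance, a bundle of two or more parallel edges has $x=1.$

A \dfn{flow} on a network $N$ is a rational $1$-chain $z$ whose boundary is supported on the terminals. Let $t(z)$ be the net flow from the first terminal to the second.

\begin{Def}
A \dfn{test} on $N$ consists of a space $W$ of flows and a set $K$ of edges, each of which lies in the support of some element of $W.$ We require that $u_K(\supp z)\geq0$ for all $z\in W\cap\ker t.$ The test is \dfn{closed} if $t$ vanishes on $W.$ It is \dfn{open of level $y$} if $t$ does not vanish on $W$ and $u_K(\supp z)\geq y$ for all $z\in W$ with $t(z)\neq0.$ Its \dfn{value} is $2\dim(W\cap\ker t)-u_K(N).$
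\end{Def}

A closed test is precisely a pair as in Theorem~\ref{bound}, and the two notions of value agree.

\begin{lem}\label{network}
For each network $N$ there is an integer $d$ with the following properties.
\begin{enumerate}
\item[(a)] Let $x\leq x'\leq\max(x,2)$ with $x'\equiv x \pmod 2.$ Then $N$ has a weighting of total weight at most $d+x'-x$ in which every cycle has weight at least $2$ and every path between the terminals has weight at least $x'.$
\item[(b)] $N$ has a closed test of value at least $d.$
\item[(c)] For each $y$ with $|y|=\epsilon,$ $N$ has an open test of level $y$ and value at least $d-x-y.$
\end{enumerate}
\end{lem}

\begin{proof}
For a single edge take $d=-1.$ In (a) give the edge weight $x'.$ In (b) take $W=0$ and $K=\emptyset.$ In (c) take all flows, and choose $K$ so that the edge has weight $y.$ Now suppose the lemma holds for $N_1$ and $N_2.$

{\bf Series composition.} Take $d=d_1+d_2.$ For (a), write $x'=x_1'+x_2'$ with each $x_i'$ allowed for $N_i.$ This is possible because the largest allowed $x_i'$ is at least $1.$ For (b), take the direct sum of the closed tests. For (c), write $y=y_1+y_2$ with $|y_i|=\epsilon_i,$ take open tests of these levels, and use the pairs of flows with $t(z_1)=t(z_2).$ In each case the weights or values add.

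{\bf Parallel composition.} Take $d=d_1+d_2$ in type A, and $d=d_1+d_2+2-x_1-x_2$ in types B and C.

For (a), use $x_1'=x'$ on $N_1.$ On $N_2$ use $x_2'=x_2$ in types A and B, and $x_2'=2-\epsilon$ in type C. In every type $x_2'\geq x'$ and $x'+x_2'\geq2,$ which gives the conditions on paths and cycles. The total weight is at most
\[
d_1+d_2+(x'-x_1)+(x_2'-x_2)=d+x'-x.
\]

For (b) in type A, take the direct sum of the closed tests. In types B and C, take open tests of levels $\epsilon$ and $-\epsilon$ and use the pairs of flows with $t(z_1)+t(z_2)=0.$ This space projects onto both $W_1$ and $W_2,$ and its elements have supports of non-negative weight. So it gives a closed test, of value at least $d_1+d_2-x_1-x_2+2=d.$

For (c) in types A and B, take the direct sum of an open test of level $y$ on $N_1$ and a closed test on $N_2.$ Its value is at least $d_1+d_2-x_1-y=d-x-y.$ In type C, take the direct sum of open tests of levels $y$ and $\epsilon.$ This is open of level $y,$ because $\epsilon\geq y$ and $y+\epsilon\geq\max(0,y).$ Its value is at least
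\[
(d_1-x_1-y)+(d_2-x_2-\epsilon)+2=d-x-y. \qedhere
\]
\end{proof}

We can now treat networks substituted into an arbitrary planar graph. Our use of Theorem~\ref{ly} follows Pachter and Kim \cite{PK}, who applied it to the alternating cycles of a perfect matching.

\begin{thm}\label{substitute}
Suppose that each block of $G$ is obtained from a loopless planar graph $\overline G$ by replacing every edge $f$ with a network $N_f.$ Suppose that each edge $f$ lying on a cycle of $\overline G$ has $x_f\geq1$ or $x_f=-1,$ and that no two edges of the second kind share a vertex. Then $G$ is exact, and the conclusions of Theorem~\ref{braid} hold.
\end{thm}

\begin{proof}
We may assume that $G$ is a single block. Give each edge $f$ of $\overline G$ the weight $x_f.$ By hypothesis every cycle of $\overline G$ has non-negative weight, and this weight is even because $G$ is bipartite. It is zero exactly when the weights around the cycle alternate between $-1$ and $+1.$

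Color the vertices of $G$ black and white. An edge of odd weight joins vertices of opposite colors. Among the edges lying on cycles, direct those of weight $-1$ from black to white and those of weight $+1$ from white to black. The directed cycles are then exactly the cycles of weight zero. By Theorem~\ref{ly} there are edge-disjoint directed cycles $C_1,\ldots,C_k$ and a set of $k$ edges meeting all directed cycles. We may take these $k$ edges to have weight $-1,$ since an edge of weight $+1$ is followed by the same edge in every directed cycle that contains it.

Apply Lemma~\ref{network}(a) with $x'=1$ on these $k$ networks and with $x'=x_f$ on the others. A cycle of $G$ either lies in one network or projects to a cycle of $\overline G,$ and in both cases it now has weight at least $2.$ We have found an independent set $J$ with
\[
u_J(G)\leq\sum_f d_f+2k.
\]

For each edge $f$ on one of the $C_i,$ take an open test on $N_f$ of level $-x_f.$ On the other networks take closed tests. The test on $N_f$ has value at least $d_f$ in either case. Let $K$ be the union of their sets of edges. Let $W$ consist of the classes that lie in the test space of every network and project to a linear combination of $C_1,\ldots,C_k.$ This space projects onto each test space. The levels add up to zero around each $C_i,$ so $u_K(\supp z)\geq0$ for all $z\in W.$ Finally,
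\[
\dim W=k+\sum_f\dim(W_f\cap\ker t),
\]
so $(W,K)$ has value at least $\sum_f d_f+2k\geq u_J(G).$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{braid} in cases (1) and (2)]
In case (1) each block of $G$ is a network \cite{Du}, and we apply Theorem~\ref{substitute} with $\overline G$ a single edge. In case (2) let $\overline G$ be the simple graph underlying a block, and let the networks be the bundles of parallel edges. Lone crossings have $x=-1$ and all other bundles have $x=1,$ so Theorem~\ref{substitute} applies again.
\end{proof}

\begin{rem}\label{stop}
The proof of Theorem~\ref{substitute} needs the cycles of weight zero to be coherently directed, and this can fail. Take $\overline G=K_4,$ keep the three edges at one vertex as lone crossings, and replace each of the other three by two double edges in series. There are then three cycles of weight zero. Any two of them share an edge, but no edge lies on all three. Theorems~\ref{main} and~\ref{bound} still apply to such diagrams, but we do not know whether the graph $H$ always carries enough information to recover the index.
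\end{rem}

\begin{thebibliography}{99}

\bibitem{BP} Y.~Bae and C.-Y.~Park, \emph{An upper bound of arc index of links}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 491--500.

\bibitem{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem{DEHL} Y.~Diao, C.~Ernst, G.~Hetyei and P.~Liu, \emph{A diagrammatic approach for determining the braid index of alternating links}, arXiv:1901.09778.

\bibitem{DHL} Y.~Diao, G.~Hetyei and P.~Liu, \emph{The braid index of reduced alternating links}, arXiv:1701.07366.

\bibitem{Du} R.~J.~Duffin, \emph{Topology of series-parallel networks}, J. Math. Anal. Appl. \textbf{10} (1965), 303--318.

\bibitem{EV} J.~B.~Etnyre and J.~Van Horn-Morris, \emph{Fibered transverse knots and the Bennequin bound}, arXiv:0803.0758.

\bibitem{Fr} A.~Frank, \emph{Conservative weightings and ear-decompositions of graphs}, Combinatorica \textbf{13} (1993), 65--81.

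\bibitem{Gi} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem{Gr} J.~E.~Greene, \emph{Alternating links and definite surfaces}, Duke Math. J. \textbf{166} (2017), 2133--2151.

\bibitem{Ho} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem{IS} N.~Iida and T.~Suzuki, \emph{Bennequin-sharp links are strongly quasipositive}, arXiv:2611.38740.

\bibitem{Ka} Y.~Kanda, \emph{On the Thurston--Bennequin invariant of Legendrian knots and non exactness of Bennequin's inequality}, Invent. Math. \textbf{133} (1998), 227--242.

\bibitem{Kau} L.~H.~Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem{LY} C.~L.~Lucchesi and D.~H.~Younger, \emph{A minimax theorem for directed graphs}, J. London Math. Soc. (2) \textbf{17} (1978), 369--374.

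\bibitem{Ma} H.~Matsuda, \emph{Links in an open book decomposition and in the standard contact structure}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3697--3702.

\bibitem{Me} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{MT} W.~Menasco and M.~Thistlethwaite, \emph{The classification of alternating links}, Ann. of Math. (2) \textbf{138} (1993), 113--171.

\bibitem{Mu87} K.~Murasugi, \emph{Jones polynomials and classical conjectures in knot theory}, Topology \textbf{26} (1987), 187--194.

\bibitem{Mu91} K.~Murasugi, \emph{On the braid index of alternating links}, Trans. Amer. Math. Soc. \textbf{326} (1991), 237--260.

\bibitem{MP} K.~Murasugi and J.~H.~Przytycki, \emph{An index of a graph with applications to knot theory}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~508.

\bibitem{Ng} L.~Ng, \emph{A Legendrian Thurston--Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. \textbf{5} (2005), 1637--1653.

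\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem{PK} L.~Pachter and P.~Kim, \emph{Forcing matchings on square grids}, Discrete Math. \textbf{190} (1998), 287--294.

\bibitem{Pl} O.~Plamenevskaya, \emph{Bounds for the Thurston--Bennequin number from Floer homology}, Algebr. Geom. Topol. \textbf{4} (2004), 399--406.

\bibitem{St} A.~Stoimenow, \emph{Diagram genus, generators, and applications}, CRC Press, 2016.

\bibitem{Th} M.~B.~Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology \textbf{26} (1987), 297--309.

\end{thebibliography}

\end{document}
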